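\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\RG}{R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{H}}
\newcommand{\spe}{\mathrm{sp}}
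\newcommand{\uprod}{\prod\nolimits_{\mathfrak u}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

\title{Hodge-to-de Rham degeneration for stacks and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubrak and Prikhodko proved Hodge-to-de Rham degeneration for smooth Artin stacks whose Hodge cohomology spreads out to finitely generated modules. We weaken the hypothesis, identify the resulting filtration with Deligne's, and prove a converse. For a complex stack $\X$ with affine stabilizers, the logarithmic spectral sequence degenerates for all normal crossings pairs proper over $\X$ if and only if the coherent cohomology of $\X$ spreads out to finitely generated modules in every bounded range of degrees. If $\X$ is cohomologically proper, this can be tested on one orbit closure at a time, or on a dense set of reductions modulo primes.
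\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The Deligne--Illusie method for stacks}
Let $\X$ be a smooth Artin stack of finite type over $\C$. Its singular cohomology is the abutment of the Hodge-to-de Rham spectral sequence
$$E_1^{a,b}=H^b(\X,\wedge^a\LL_\X)\ \Rightarrow\ H^{a+b}_\dR(\X).$$
When $\X$ is a proper scheme, Deligne and Illusie \cite{DI} prove degeneration by reducing modulo a large prime. Many natural stacks, starting with $B\mathrm{GL}_n$, are not proper. Finite-dimensionality of the $E_1$-terms is too weak a substitute: $B\mathbb G_a$ has the cohomology of a point, but $H^1(B\mathbb G_a,\OO)\ne0$. Kubrak and Prikhodko showed that finiteness over an arithmetic base is enough.

\begin{thm}[{\cite[Theorem 1.4.3]{KP}}]\label{KPthm}
Let $R\subset\C$ be a localization of a smooth $\mathbb Z$-algebra such that $\Spec R\to\Spec\mathbb Z$ has open image. If $\X$ has a smooth model over $R$ whose Hodge cohomology groups are all finitely generated, then its Hodge-to-de Rham spectral sequence degenerates at $E_1$.
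\end{thm}

In most of their examples the model is \emph{cohomologically proper}, that is, every coherent sheaf has finitely generated cohomology in each degree. The hypothesis concerns almost all primes, while the conclusion concerns only $\C$. One could therefore suspect that the hypothesis is an artifact of the proof. We show that, taken degree by degree, it is forced by the conclusion for stacks proper over $\X$.

\subsection{The converse}
We begin with a stronger form of Theorem \ref{KPthm}. Call a subring $R\subset\C$ \emph{admissible} if it is a localization of a smooth $\mathbb Z$-algebra and infinitely many primes are not invertible in it. An \emph{snc pair} $(\Y,\D)$ is a smooth stack with a simple normal crossings divisor, which may be empty. We say that \emph{the Hodge theorem holds} for the pair if its logarithmic Hodge-to-de Rham spectral sequence degenerates at $E_1$ and induces Deligne's Hodge filtration on $H^*(\Y\setminus\D,\C)$.

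\begin{thm*}[\ref{direct}]
Suppose that for every $n$ the snc pair $(\Y,\D)$ has a model over an admissible ring, depending on $n$, whose logarithmic Hodge cohomology is finitely generated in total degrees $\le n$. Then the Hodge theorem holds for $(\Y,\D)$.
\end{thm*}

In particular the non-canonical Hodge decompositions of \cite{KP} can be made functorial and multiplicative (Corollary \ref{canonical}). Our main result needs two definitions.

\begin{defn}\label{mainDef}
Let $\X$ be an Artin stack of finite type over $\C$, not necessarily smooth.
\begin{enumerate}
\item[(a)] $\X$ is \emph{degreewise spreadable} if the following holds for every model $\X_R$ over a finitely generated ring $R\subset\C$ and every $n$. There is a nonzero $f\in R$ such that $H^i(\X_{R[1/f]},\F)$ is finitely generated over $R[1/f]$ for all $i\le n$ and all coherent sheaves $\F$ on $\X_{R[1/f]}$.
\item[(b)] An \emph{orbit model} over $\X$ is an snc pair $(\Y,\D)$ with a proper representable morphism $\Y\to\X$, such that $\Y\setminus\D\simeq\Spec\C$.
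\end{enumerate}
\end{defn}

For example, a smooth equivariant compactification $\overline G$ of a group $G$ with snc boundary gives an orbit model $[\overline G/G]$ over $BG$.

\begin{thm*}[\ref{main}]
Let $\X$ be an Artin $1$-stack of finite type over $\C$ with separated diagonal and affine stabilizers. The following are equivalent.
\begin{enumerate}
\item $\X$ is degreewise spreadable.
\item $\X$ is cohomologically proper over $\C$. Moreover, for every coherent sheaf $\F$ and every $n$, and for a model of $(\X,\F)$ over a finitely generated ring $R$, there is a Zariski dense set of points $s\in\Spec R$ of positive characteristic at which $H^i(\X_s,\F_s)$ is finite-dimensional for all $i\le n$.
\item The logarithmic Hodge-to-de Rham spectral sequence degenerates at $E_1$ for every snc pair that is proper and representable over $\X$.
\item The Hodge theorem holds for every smooth stack that is proper and representable over $\X$.
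\item $\X$ is cohomologically proper over $\C$, and the logarithmic Hodge cohomology of every orbit model over $\X$ vanishes in positive total degrees.
\end{enumerate}
\end{thm*}

The implication $(3)\Rightarrow(1)$ is the converse: it produces finiteness in mixed characteristic from degeneration over $\C$. The implication $(2)\Rightarrow(4)$ is a degeneration theorem that assumes no finite generation over the base. Condition (5) involves no arithmetic and treats each orbit closure separately. It is necessary to consider stacks over $\X$ and not only $\X$ itself, since \cite[Section 2.3.3]{KP} contains a semiabelian surface for which the spectral sequence degenerates but no good model exists.

The converse is proved by induction on the cohomological degree $i$. On an orbit model, the complexes of logarithmic $a$-forms with $a>0$ have no cohomology sheaf in degree $0$. Their cohomology in degrees $\le i$ is therefore covered by the inductive hypothesis, and its vanishing passes from characteristic $0$ to characteristic $p$. The Cartier isomorphism then gives two facts about $H^i(\OO)$ modulo $p$. Frobenius is surjective on it. Also, taking a Frobenius preimage divides by $p$, up to a bounded error, the order of the pole needed to kill a class. Together these force $H^i(\OO)=0$. We pass from $\OO$ to all coherent sheaves using the fact that inertia acts trivially on cohomology, and from orbit closures to $\X$ using pencils.

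\subsection{Relation to previous work and further directions}
The closest work is \cite{KP}, and the proof of Theorem \ref{direct} refines the argument given there. Cohomological properness was studied in \cite{HLP}. For quotients by Kempf--Ness complete actions, degeneration and the comparison with the Hodge filtration are due to Teleman \cite{Tel}; see \cite{HLPo} for a noncommutative version. Kinjo \cite{Kin} proved purity for smooth stacks with proper good moduli spaces.

The $p$-adic Hodge theory of Hodge-proper models is developed in \cite{KP2,GKP}, and finiteness in a bounded range of degrees already appears in \cite{GKP}. When there is a Hodge-proper model over a $p$-adic ring of integers, we expect that the equality of filtrations in Theorem \ref{direct} can also be extracted from the comparison theorems of \cite{GKP}. The works on integral models just cited all take finiteness over the base as a hypothesis or verify it in examples. We know of no earlier result that deduces it from degeneration.

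Ultraproducts of coherent cohomology groups were used in \cite{Sch,BS}. Playing the Cartier isomorphism against twists by a divisor goes back to Raynaud's proof of Kodaira vanishing in \cite{DI}; see also \cite{Har,ST}. Our d\'evissage is modelled on Grothendieck's proof of the finiteness theorem for proper maps.

Three points are not settled here. First, we do not show that $f$ in Definition \ref{mainDef} can be chosen independently of $n$, which would give a cohomologically proper model in the exact sense of \cite{KP}. Second, we do not know whether degeneration alone suffices in (4), without the statement about the filtration. Third, the converse is proved only for $1$-stacks with affine stabilizers.

\subsection{Plan of the paper}
Section \ref{secDeg} proves Theorem \ref{direct}. Section \ref{secSpread} constructs spreadings from the vanishing of Hodge cohomology on orbit models; the central step is Proposition \ref{key}. Section \ref{secMain} assembles the main theorem and gives examples.

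\paragraph{Notations and conventions.}
All stacks are of finite presentation over their base. In Section \ref{secDeg} they may be higher Artin stacks. Afterwards they are $1$-stacks with separated diagonal, and over fields of characteristic $0$ they have affine stabilizers. A \emph{model} of a finitely presented object is a descent of it to a subring $R$ of the ground field. Models exist, and any two agree over a larger ring \cite[Section 2.1]{KP}. To \emph{shrink} $R$ is to invert a nonzero element. After shrinking, we take finitely generated rings to be smooth over $\mathbb Z$ and any given finite collection of stacks and sheaves to be flat over $R$. We work over $\C$; this loses nothing, because the rings in Theorem \ref{KPthm} are countable. References to \cite{KP} use the numbering in which its introduction is Section 0.

\section{Degeneration and the Hodge filtration}\label{secDeg}
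\subsection{Logarithmic Hodge and de Rham cohomology}
An snc pair $(\Y,\D)$ over a ring is a stack with effective Cartier divisors $\D_1,\dots,\D_r$ such that the associated morphism $\Y\to[\mathbb A^r/\mathbb G_m^r]$ is smooth. We put $\D=\sum\D_j$ and write $\Omega^a$ for the $a$-th derived exterior power of the cotangent complex of this morphism. Locally $\Omega^a$ is a bounded complex of vector bundles in non-negative degrees. On a scheme it is the usual sheaf of logarithmic $a$-forms. For a line bundle $\mathcal L$ we have, naturally in $\mathcal L$,
\begin{equation}\label{descent}
\RG(\Y,\Omega^a\otimes\mathcal L)\simeq\lim_{U\to\Y}\Gamma\big(U,\Omega^a_U(\log D_U)\otimes\mathcal L\big),
\end{equation}
where $U$ runs over affine schemes smooth over $\Y$. For $r=0$ and $\mathcal L=\OO$ this is \cite[Propositions 1.1.4 and 1.1.5]{KP}. The proof there filters the exterior power by the transitivity triangle of a cover, and shows that the pieces involving the relative cotangent complex of the cover have zero totalization. It is unaffected by taking $[\mathbb A^r/\mathbb G_m^r]$ as the base or by tensoring with $\mathcal L$.

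Let $\RG_\dR(\Y,\D)$ be the limit of the complexes $\Gamma(U,\Omega^\bullet_U(\log D_U))$. It has a Hodge filtration $F^a$, with $F^a$ in degrees $\ge a$ and $\gr^a=\RG(\Y,\Omega^a)[-a]$. Put $H^n_\Hdg(\Y,\D)=\bigoplus_aH^{n-a}(\Y,\Omega^a)$. Over a field of characteristic $0$ we have $H^*_\dR(\Y,\D)=H^*_\dR(\Y\setminus\D)$, by \cite{De2} and descent.

A \emph{morphism of pairs} of schemes is a morphism under which each local equation of a branch of the target divisor pulls back to a unit times a monomial in the equations of the branches of the source divisor.

\begin{constr}\label{comparison}
Let $(\Y,\D)$ be an snc pair over $\C$. Choose a smooth hypercover $U_\bullet\to\Y$ by affine schemes of finite type, forget its degeneracies, and let $D_\bullet$ be the preimage of $\D$. We choose smooth projective compactifications $\overline U_m\supset U_m$ inductively. Take the closure of $U_m$ in the product of any compactification with one copy of $\overline U_{m-1}$ for each face map. Then resolve, without changing $U_m$ \cite{Sza}, so that $\overline D_m=\overline U_m\setminus(U_m\setminus D_m)$ is an snc divisor and the closure of each $D_{j,m}$ is smooth. This gives a semi-simplicial pair and a filtered restriction map
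$$c\colon\RG_\dR(\overline U_\bullet,\overline D_\bullet)\longrightarrow\RG_\dR(U_\bullet,D_\bullet)\simeq\RG_\dR(\Y,\D).$$
Both sides compute $H^*(\Y\setminus\D,\C)$, so $c$ is a quasi-isomorphism. By \cite[Sections 8.1 and 8.3]{De3}, the spectral sequence of the source degenerates at $E_1$ and induces the Hodge filtration of the mixed Hodge structure. Hence the Hodge theorem holds for $(\Y,\D)$ if and only if $\gr c$ is a quasi-isomorphism.
\end{constr}

\begin{lem}\label{residue}
If the Hodge theorem holds for $\Y$ and for all intersections of the $\D_j$, each taken with the empty divisor, then it holds for $(\Y,\D)$.
\end{lem}
\begin{proof}
Put $\D'=\D-\D_r$. The residue sequences along $D_{r,m}$ and along its closure are compatible with restriction. They are also compatible with the face maps, since the pullback of the closure of $D_{r,m-1}$ is the closure of $D_{r,m}$ plus a divisor at infinity. So the cone of $\gr c$ for $(\Y,\D)$ is an extension of a shift of the cone for $(\D_r,\D'|_{\D_r})$ by the cone for $(\Y,\D')$. Use induction on $r$.
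\end{proof}

\subsection{The splitting in positive characteristic}
We need the splitting of \cite{DI} with logarithmic poles and for diagrams. Without poles, a functorial version is in \cite[Section 1.3]{KP}. The proof below is that of Deligne and Illusie, arranged so as to be strictly functorial.

\begin{prop}\label{split}
Let $k$ be a perfect field of characteristic $p$, and let $n<p$. Consider an snc pair of stacks, or a semi-simplicial snc pair of schemes, over $W_2(k)$. For its reduction there is an isomorphism between $H^n_\dR$ and the Frobenius twist of $H^n_\Hdg$. For semi-simplicial pairs it is natural in morphisms over $W_2(k)$.
\end{prop}
\begin{proof}
By descent it suffices to construct an equivalence
$$\bigoplus_{a<p}\Omega^a_{U^{(1)}}(\log)[-a]\simeq\tau^{\le p-1}\Omega^\bullet_U(\log)$$
of functors on the category of affine snc pairs $\widetilde U$ over $W_2(k)$. For each such pair choose a morphism of pairs $\phi_U\colon\widetilde U\to\widetilde U^{(1)}$ lifting the relative Frobenius. It exists because $\widetilde U$ is affine and log smooth. Let $\zeta_U=p^{-1}\phi_U^*$, a map from $\Omega^1_{U^{(1)}}(\log)$ to closed logarithmic forms on $U$.

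For $f\colon\widetilde U\to\widetilde V$, the morphisms $f^{(1)}\phi_U$ and $\phi_Vf$ agree modulo $p$. Their difference divided by $p$ is a linear map $h_f\colon\Omega^1_{V^{(1)}}(\log)\to\OO(U)$, and
$$\zeta_Uf^*-f^*\zeta_V=d\,h_f,\qquad h_{gf}=h_fg^*+f^*h_g.$$
Let $\mathcal K(U)$ be the complex $\OO(U)\xrightarrow{(1,0)}\OO(U)\oplus\Omega^1_{U^{(1)}}(\log)$ in degrees $0$ and $1$. Let $f$ act on the second term by $(x,\omega)\mapsto(f^*x-h_f\omega,f^*\omega)$. The second identity makes $\mathcal K$ a functor. The first shows that the identity in degree $0$ and $(x,\omega)\mapsto dx+\zeta_U\omega$ in degree $1$ define a natural map $\mathcal K(U)\to\Omega^\bullet_U(\log)$.

The terms of $\mathcal K(U)$ are projective over $\OO(U^{(1)})$, and the projection $\mathcal K(U)\to\Omega^1_{U^{(1)}}(\log)[-1]$ is a quasi-isomorphism. For $a<p$, antisymmetrization and multiplication give natural maps
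$$\Omega^a_{U^{(1)}}(\log)[-a]\longrightarrow\Omega^1_{U^{(1)}}(\log)^{\otimes a}[-a]\xleftarrow{\ \sim\ }\mathcal K(U)^{\otimes a}\longrightarrow\Omega^\bullet_U(\log).$$
The composite induces the logarithmic inverse Cartier isomorphism on $H^a$.
\end{proof}

\subsection{Degeneration in characteristic zero}
If $R$ is admissible and $R'\subset\C$ is a finitely generated $R$-algebra, then after shrinking, $R'$ is smooth over $R$ and admissible. Indeed, write $R$ as a localization of a smooth $\mathbb Z$-algebra $R_0$. A dense open subset of $\Spec R_0$ contains all generic points of the fibre over $p$ for almost all $p$, and one of these points survives in $R$ whenever $p$ is not invertible there.

\begin{thm}\label{direct}
Let $(\Y,\D)$ be an snc pair over $\C$. Suppose that for every $n$ it has a model over an admissible ring for which $H^m_\Hdg$ is finitely generated for all $m\le n$. Then the Hodge theorem holds for $(\Y,\D)$.
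\end{thm}
\begin{proof}
Fix $n$, and take a model over $R$ with $H^m_\Hdg$ finitely generated for $m\le n+1$. After a smooth enlargement of $R$, the data of Construction \ref{comparison} in simplicial degrees $\le n+3$ are defined over $R$. These compute the cohomology in degrees $\le n+1$, and we obtain a filtered map $c_R$.

The source and target of $c_R$ and of $\gr c_R$ have finitely generated cohomology in degrees $\le n+1$. For the source this follows from properness, and for the target from the hypothesis and the Hodge filtration. Shrink $R$ so that all these modules are free, $H^n(c_R)$ is an isomorphism, and the cokernel of $H^n(\gr c_R)$ is free.

Choose a prime $p>n$ that is not invertible in $R$, and a minimal prime $\mathfrak p$ over it. Then $R_{\mathfrak p}$ is a discrete valuation ring. So for all four complexes $H^n$ commutes with base change to the perfection $k$ of its residue field, and $H^n(c_k)$ is an isomorphism. The map $R\to k$ lifts to $W_2(k)$ by formal smoothness. By Proposition \ref{split}, $H^n(\gr c_k)$ is an isomorphism too. Thus $H^n(\gr c_R)$ is a map of free modules of equal rank with zero cokernel. Hence $H^n(\gr c)$ is an isomorphism for every $n$.
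\end{proof}

\begin{cor}\label{canonical}
For smooth stacks $\Y$ satisfying the hypothesis of Theorem \ref{direct} with $\D=\emptyset$, there is a decomposition
$$H^n(\Y,\C)\simeq\bigoplus_{a+b=n}H^b(\Y,\wedge^a\LL_\Y)$$
that is functorial in $\Y$ and compatible with products.
\end{cor}
\begin{proof}
The right side is canonically $\gr_FH^n(\Y,\C)$ for Deligne's filtration. Deligne's bigrading of a mixed Hodge structure \cite[Section 1.2]{De2} splits $F$, is functorial, and is compatible with tensor products.
\end{proof}

\section{Spreadings}\label{secSpread}
In this section $\X$ is as in Theorem \ref{main}.

\subsection{D\'evissage}
We say that a coherent sheaf $\G$ is \emph{large} at a geometric point with stabilizer $G$ if $G$ is smooth and the fibre of $\G$ contains the regular representation of $\pi_0(G)$. On an integral stack, ``large'' means large at a geometric generic point.

\begin{lem}\label{covers}
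Let $\Z$ be an integral stack over a field $k$ of characteristic $0$. There are a dense open $\U\subset\Z$ that is a gerbe over a smooth affine variety $S$, an snc pair $(\Y,\D)$, and a proper representable map $g\colon\Y\to\Z$ with the following properties.
\begin{enumerate}
\item[(a)] The map $g$ is smooth over $\U$. Each geometric fibre over $\U$ has a dense open subset that is a non-empty disjoint union of torsors under the stabilizer. Consequently $g_*\OO_\Y$ is large at every geometric point of $\U$.
\item[(b)] If $k$ is algebraically closed and $\dim S=0$, then $\Y\setminus\D\simeq\Spec k$.
\end{enumerate}
\end{lem}
\begin{proof}
A dense open $\U$ is a gerbe \cite[Tag 06RC]{SP}. After shrinking its base $S$, there is a finite \'etale cover $S'\to S$ with a lift $S'\to\U$ that is smooth and affine. Here we use that the stabilizers are affine. In case (b) take $S'=S$.

The map $u\colon S'\to\Z$ is quasi-affine, and $u_*\OO$ is the union of its coherent subsheaves. So for a suitable coherent subsheaf $\mathcal E$ there is an immersion $S'\to\PP_\Z(\mathcal E\oplus\OO)$. Take the closure of $S'$, resolve it, and principalize the ideal of the complement of $S'$. Both algorithms commute with smooth morphisms \cite[Chapter 3]{Kol}, so they apply to stacks. We obtain $(\Y,\D)$ with $\Y\setminus\D=S'$.

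Now shrink $\U$ so that $g$ is smooth over it and $S'$ is dense in the fibres. Over $\U$ the formation of $g_*\OO$ commutes with base change. Its fibre is the space of functions on the set of connected components of the fibre of $g$, and this set is a non-empty free $\pi_0(G)$-set.
\end{proof}

\begin{constr}\label{inertia}
Let $q\colon I_r\to\Z$ be the $r$-th infinitesimal neighbourhood of the unit section in the inertia stack of $\Z$. The map $q$ is finite and has a tautological $2$-automorphism $\tau$. For a coherent sheaf $\F$, let $\eta\colon\F\to q_*q^*\F$ be the unit of the underived adjunction, and put
$$\rho_r=\tau\circ\eta-\eta\colon\F\to q_*q^*\F.$$
The maps $\eta$ and $\tau\circ\eta$ define two morphisms $(I_r,q^*\F)\to(\Z,\F)$ of stacks equipped with a sheaf, and $\tau$ is a $2$-isomorphism between them. They therefore induce the same map on cohomology, so $H^i(\rho_r)=0$.
\end{constr}

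\begin{lem}\label{devissage}
Let $\Z$ be an integral Noetherian stack, and let $T^\bullet$ be a $\delta$-functor from coherent sheaves on $\Z$ to an abelian category. Assume that
\begin{enumerate}
\item[(a)] $T^{i-1}=0$, and $T^i$ vanishes on torsion sheaves;
\item[(b)] $T^i(\rho_r)=0$ for all $r$ and all $\F$;
\item[(c)] $T^i(\G)=0$ for some large sheaf $\G$.
\end{enumerate}
Then $T^i=0$.
\end{lem}
\begin{proof}
By (a), $T^i$ preserves injections. Let $G$ be the geometric generic stabilizer.

Suppose first that its identity component $G^0$ acts trivially on the generic fibre of $\F$. On the generic gerbe, the evaluation map $\F\to\Hom(\F,\G)^\vee\otimes\G$ is injective. Indeed, this can be checked over an algebraic closure, where every representation of $\pi_0(G)$ embeds in a sum of regular representations. So $\F$ embeds in some $\G^{\oplus m}$ on a dense open substack. Let $\mathcal I$ be an ideal defining its complement. For large $l$ the embedding extends to a map $\mathcal I^l\F\to\G^{\oplus m}$ with torsion kernel. By (a) and (c) we get $T^i(\mathcal I^l\F)=0$, and then $T^i(\F)=0$.

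Now let $\F$ be arbitrary. Since $G$ is smooth, for large $r$ the generic fibre of $\F'=\ker\rho_r$ is the space of $G^0$-invariants. So $T^i(\F')=0$ by the first case. Both maps in
$$T^i(\F)\longrightarrow T^i(\F/\F')\longrightarrow T^i(q_*q^*\F)$$
are then injective, and their composite is zero by (b).
\end{proof}

We often use the following consequence of the Leray spectral sequence. Let $T^\bullet$ be an exact functor compatible with proper representable pushforward, such as cohomology modulo finitely generated modules. If $T^{<i}$ vanishes on coherent sheaves on $\Z$, and $g\colon\Y\to\Z$ is proper and representable, then
\begin{equation}\label{leray}
T^i(\Z,g_*\F)\longrightarrow T^i(\Y,\F)\quad\text{is injective.}
\end{equation}
Recall also that a coherent sheaf has a finite filtration whose quotients come from integral closed substacks of its support.

\begin{prop}\label{finite}
Suppose that $H^i(\Y,\OO)$ is finite-dimensional for all $i$ and all smooth $\Y$ proper and representable over $\X$. Then $\X$ is cohomologically proper over $\C$.
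\end{prop}
\begin{proof}
Let $T^i$ be $H^i$, viewed in the category of vector spaces modulo finite-dimensional ones. We show $T^i=0$ by induction on $i$, and then by Noetherian induction on the support. We may take the support to be an integral $\Z$. The large sheaf $g_*\OO_\Y$ of Lemma \ref{covers} is killed by $T^i$, by \eqref{leray}. Apply Lemma \ref{devissage}.
\end{proof}

\begin{lem}\label{elementary}
Let $R$ be a Noetherian ring.
\begin{enumerate}
\item[(a)] Let $C\in D(R)$. If $C\otimes^L\kappa(\mathfrak p)\in D^{>n}$ for all primes $\mathfrak p$, then $C\in D^{>n}$.
\item[(b)] Let $M$ be a quasi-coherent complex on $\PP^N_R$. If $H^i(\PP^N_R,M(-j))$ is finitely generated for $0\le j\le N$ and $i\le n+N$, then $\mathcal H^i(M)$ is coherent for $i\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Otherwise choose an ideal $\mathfrak p$ maximal among those with $C\otimes^LR/\mathfrak p\notin D^{>n}$. It is prime. The quotient $P=\kappa(\mathfrak p)/(R/\mathfrak p)$ is a filtered union of finite extensions of modules $R/J$ with $J\supsetneq\mathfrak p$, so $C\otimes^LP\in D^{>n}$. The triangle $P[-1]\to R/\mathfrak p\to\kappa(\mathfrak p)$ gives a contradiction.

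(b) By Beilinson's resolution of the diagonal \cite{Bei}, $M$ is a finite extension of the complexes $\Omega^j_{\PP^N}(j)[j]\otimes_R\RG(M(-j))$ for $0\le j\le N$.
\end{proof}

\subsection{Specialization}
Fix a finitely generated field $k_0\subset\C$ and a model of $\X$ over it. Any finitely presented object over an extension of $k_0$ is defined over a finitely generated extension, and that extension embeds in $\C$ over $k_0$. So cohomological properness of $\X$, and vanishing statements for all orbit models, pass from $\C$ to every extension of $k_0$.

A \emph{test field} is an ultraproduct $K=\uprod k_\alpha$ of algebraically closed fields, together with an embedding $k_0\to K$. It is algebraically closed of characteristic $0$. ``Almost all $\alpha$'' refers to the ultrafilter $\mathfrak u$.

If $R\subset K$ is finitely generated, the inclusion is induced by maps $R\to k_\alpha$, which are defined and unique for almost all $\alpha$. Any given nonzero element of $R$ has nonzero image for almost all $\alpha$. Conversely, suppose $k_0\subset\Frac R$ and let $\Sigma\subset\Spec R$ be dense. An ultrafilter on $\Sigma$ containing the traces of all dense open sets gives a test field $\uprod\overline{\kappa(s)}$ containing $R$.

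A stack $\Z$ over $K$ and a bounded coherent complex $\F$ on it thus have specializations $(\Z_\alpha,\F_\alpha)$. By generic flatness, specialization preserves any given exact sequence for almost all $\alpha$. Passing to the colimit over models gives a map
$$\spe\colon\RG(\Z,\F)\longrightarrow\uprod\RG(\Z_\alpha,\F_\alpha).$$
Let $Q(\Z,\F)$ be its cone, with cohomology $Q^i(\Z,\F)$. So $Q^i=0$ means that $\spe$ is surjective in degree $i$ and injective in degree $i+1$.

The functor $Q$ is exact in $\F$ and is compatible with proper representable pushforward. The map $\spe$ is a natural transformation on the $(2,1)$-category of stacks equipped with a sheaf. Hence $Q^i(\rho_r)=0$, by the argument of Construction \ref{inertia}. We will prove the following statements by induction on $i$.
\begin{itemize}
\item[$(\mathrm S_i)$] For every test field $K$ and every coherent sheaf $\F$ on $\X_K$, we have $Q^j(\X_K,\F)=0$ for all $j\le i$.
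\end{itemize}
The statement $(\mathrm S_{-1})$ holds, because a nonzero section has nonzero specializations. Note that $(\mathrm S_i)$ implies $Q^j(\Y,\F)=0$ for $j\le i+d$ whenever $\Y$ is proper and representable over $\X_K$ and $\F$ lies in degrees $\ge d$.

\subsection{Orbit models}
Let $(\Y,\D)$ be an orbit model over $\X_K$, where $K$ is a test field. Then $H^n_\dR(\Y,\D)=0$ for $n>0$. The map $\spe$ is also defined on each step $F^a$ of the Hodge filtration.

\begin{lem}\label{forms}
Assume $(\mathrm S_{i-1})$, and let $a\ge1$. Then $\spe$ is bijective on $H^j(\Y,\Omega^a)$ for $j\le i$. It is bijective on $H^n(F^a)$ for $n\le i+1$, and injective for $n=i+2$.
\end{lem}
\begin{proof}
The sheaf $\mathcal H^0(\Omega^a)$ is locally a subsheaf of a vector bundle, and it vanishes on the dense open point. So it is zero, and $\Omega^a$ lies in degrees $\ge1$. Hence $Q^j(\Y,\Omega^a)=0$ for $j\le i$. In the relevant degrees $F^a$ is a finite extension of the complexes $\RG(\Y,\Omega^{a'})[-a']$ with $a'\ge1$. So the cone of $\spe$ on $F^a$ has no cohomology in degrees $\le i+1$.
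\end{proof}

\begin{prop}\label{key}
Assume $(\mathrm S_{i-1})$. Assume also that either $i=0$ or $H^i_\Hdg(\Y,\D)=0$. Then $Q^i(\Y,\OO)=0$.
\end{prop}
\begin{proof}
Since $H^{i+1}_\dR=0$, the connecting map $H^{i+1}(\Y,\OO)\to H^{i+2}(F^1)$ is injective. By Lemma \ref{forms}, $\spe$ is therefore injective on $H^{i+1}(\Y,\OO)$. It remains to prove that $\spe$ is surjective in degree $i$. For $i=0$ this is clear, since $\Y_\alpha$ is smooth with a dense open point. Let $i>0$. We show that $H^i(\Y_\alpha,\OO)=0$ for almost all $\alpha$.

\smallskip\noindent\emph{Step 1. Information from characteristic zero.}
For $a\ge1$ the complex $\Omega^a$ is perfect and vanishes off $\D$, so $\colim_m\Hom(\Omega^a,\Omega^a(m\D))=0$. Choose $m\ge1$ such that $\Omega^a\to\Omega^a(m\D)$ is zero in the derived category for $1\le a\le i$. Put $b=2im$ and
$$V_n=\ker\big(H^i(\Y_\alpha,\OO)\to H^i(\Y_\alpha,\OO(n\D))\big).$$
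The complement of $\D_\alpha$ is a point, so the increasing union of the $V_n$ is all of $H^i(\Y_\alpha,\OO)$. For almost all $\alpha$ the following hold on $\Y_\alpha$:
\begin{enumerate}
\item[(i)] $H^{i+1}(F^1)=0$, and $H^{i-a}(\Omega^a)=0$ for $1\le a\le i$;
\item[(ii)] the maps $\Omega^a\to\Omega^a(m\D)$ are zero for $1\le a\le i$;
\item[(iii)] $V_{2b+1}=0$.
\end{enumerate}
Indeed, over $K$ we have $H^{i+1}(F^1)=0$, because $H^i(\Y,\OO)$ and $H^{i+1}_\dR$ vanish. So (i) follows from the hypothesis and Lemma \ref{forms}. Statement (ii) spreads out. Finally, $V_{2b+1}$ is the image of $H^{i-1}$ of the coherent sheaf $\OO((2b+1)\D)/\OO$. By $(\mathrm S_{i-1})$, the ultraproduct of these groups comes from the corresponding group over $K$. The latter maps to $H^i(\Y,\OO)=0$, which gives (iii).

Fix such an $\alpha$. By (i), the map $H^i_\dR(\Y_\alpha,\D_\alpha)\to H^i(\Y_\alpha,\OO)$ is surjective. If $k_\alpha$ has characteristic $0$, its source is zero and we are done. So let $k_\alpha$ have characteristic $p$. From now on all cohomology is taken on $\Y_\alpha$.

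\smallskip\noindent\emph{Step 2. Frobenius is surjective.}
Let $A(N)$ denote the complex of presheaves $U\mapsto\Gamma(U,\Omega^\bullet_U(\log D_U)(ND_U))$ on affine schemes smooth over $\Y_\alpha$. Its Hodge filtration has graded pieces $\Omega^a(N\D)[-a]$. For $N=pn$, the Cartier isomorphism and the projection formula give semilinear isomorphisms
$$\mathcal H^a(A(pn))\simeq\Omega^a(n\D),$$
compatible with increasing $n$. Here \eqref{descent} identifies the cohomology of the presheaves of forms with that of the perfect complexes. The composite
$$\OO(n\D)\simeq\mathcal H^0(A(pn))\longrightarrow A(pn)\longrightarrow\OO(pn\D)$$
is the $p$-th power map. Let $\varphi$ be the map it induces on $H^i(\OO)$ when $n=0$. By (i), both $H^i(\tau^{\ge1}A(0))$ and $H^{i+1}(F^1A(0))$ vanish. So both arrows in $H^i(\OO)\to H^i(A(0))\to H^i(\OO)$ are surjective, and hence so is $\varphi$.

\smallskip\noindent\emph{Step 3. We have $\varphi^{-1}(V_{pn})\subset V_{n+b}$.}
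By (ii), the transition map $A(N)\to A(N+m)$ is zero on the cohomology of $\gr^a$ for $1\le a\le i$. It therefore sends the image of $H^i(F^a)$ into the image of $H^i(F^{a+1})$. Since $H^i(F^{i+1})=0$, the map
\begin{equation}\label{delay1}
H^i(F^1A(N))\longrightarrow H^i(F^1A(N+im))
\end{equation}
is zero. The same argument with the canonical filtration shows that
\begin{equation}\label{delay2}
H^{i-1}(\tau^{\ge1}A(pn))\longrightarrow H^{i-1}(\tau^{\ge1}A(p(n+im)))
\end{equation}
is zero for all $n$.

Suppose $\varphi(x)\in V_{pn}$. The image of $x$ in $H^i(A(pn))$ maps to zero in $H^i(\OO(pn\D))$, so it comes from $H^i(F^1A(pn))$. By \eqref{delay1} it dies in $A(pn+im)$, and hence in $A(p(n+im))$. Therefore the image of $x$ in $H^i(\OO((n+im)\D))$ comes from $H^{i-1}(\tau^{\ge1}A(p(n+im)))$. By \eqref{delay2} it dies in $\OO((n+2im)\D)$, as claimed.

\smallskip\noindent\emph{Step 4. Conclusion.}
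We show $V_N=0$ by induction on $N$. For $N\le2b+1$ this is (iii). Let $N\ge2b+2$ and $y\in V_N$. By Step 2, $y=\varphi(x)$ for some $x$. By Step 3, $x\in V_{\lceil N/p\rceil+b}$. Since $\lceil N/p\rceil+b<N$, we get $x=0$, and so $y=0$.
\end{proof}

The hypothesis of Proposition \ref{key} can also be obtained from characteristic $p$.

\begin{prop}\label{fromp}
Let $i\ge1$. Assume $(\mathrm S_{i-1})$ and condition (2) of Theorem \ref{main}. Then $H^i_\Hdg(\Y,\D)=0$ for every orbit model $g\colon\Y\to\X$ over $\C$.
\end{prop}
\begin{proof}
Take a model over a finitely generated $R$ with $k_0\subset\Frac R$. Apply condition (2) to the sum of the sheaves $\mathcal H^j(Rg_*\Omega^a)$ with $a,j\le i$. We get a dense set $\Sigma$ of points of positive characteristic at which $H^n_\Hdg(\Y_s,\D_s)$ is finite-dimensional for $n\le i$. Form a test field $K$ from $\Sigma$.

For almost all $s$ the characteristic exceeds $i$, and $R\to\overline{\kappa(s)}$ lifts to the second Witt vectors. By Proposition \ref{split}, $\dim H^n_\dR=\dim H^n_\Hdg$ on these fibres for $n\le i$. So no differential leaves total degree $n\le i$, which means that the connecting maps
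$$H^n(\gr^a)\longrightarrow H^{n+1}(F^{a+1})\qquad(n\le i,\ a\ge0)$$
vanish on these fibres. By Lemma \ref{forms}, $\spe$ is injective on their targets, so they also vanish over $K$. Hence over $K$ we have $H^i_\Hdg=\gr H^i_\dR=0$, and the same follows over $\C$.
\end{proof}

\subsection{From orbits to the whole stack}
\begin{prop}\label{step}
Let $\X$ be cohomologically proper over $\C$, and assume $(\mathrm S_{i-1})$. Assume also that either $i=0$, or $H^i_\Hdg$ vanishes for all orbit models over $\X$. Then $(\mathrm S_i)$ holds.
\end{prop}
\begin{proof}
We show that $Q^i$ vanishes on the coherent sheaves of every closed substack $\Z\subset\X_K$. We use induction on $\dim\Z$, for all test fields $K$ at once. This is possible because these dimensions are bounded below by minus the relative dimension of an atlas of $\X$. We may assume that $\Z$ is integral. By Lemma \ref{devissage}, it suffices to find one large sheaf killed by $Q^i$. Take $\U\to S$ and $g\colon\Y\to\Z$ from Lemma \ref{covers}.

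If $\dim S=0$, then $(\Y,\D)$ is an orbit model. The sheaf $g_*\OO$ works, by Proposition \ref{key} and \eqref{leray}.

Suppose $\dim S>0$. Choose a non-constant function on $S$, and let $\Z'\subset\Z\times\PP^1$ be the closure of its graph over $\U$. Write $\beta\colon\Z'\to\Z$ and $\pi\colon\Z'\to\PP^1$ for the projections. Let $\G$ be a torsion-free large sheaf on $\Z'$. It is flat over $\PP^1$, and $\beta_*\G$ is large. By \eqref{leray} it suffices to show that $Q^i(\Z',\G)=0$.

By cohomological properness and Lemma \ref{elementary}(b), the complex $R\pi_*\G$ has coherent cohomology sheaves. So $N=\tau^{\le i+1}R\pi_*\G$ is perfect. The map $\pi^*N\to\G$ specializes, and gives maps $N_\alpha\to R\pi_{\alpha*}\G_\alpha$. Let $C_\alpha$ be their cones, and let $C=\tau^{\ge i+2}R\pi_*\G$. The map $\spe$ is an equivalence for the perfect complex $N$ on $\PP^1$. Therefore
$$Q^i(\Z',\G)\simeq\uprod H^i(\PP^1_\alpha,C_\alpha),$$
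and it is enough to show that $C_\alpha\in D^{>i}$ for almost all $\alpha$.

Suppose not. By Lemma \ref{elementary}(a), for almost all $\alpha$ there are an algebraically closed field $k'_\alpha\supset k_\alpha$ and a point $t_\alpha\in\PP^1(k'_\alpha)$ with $Lt_\alpha^*C_\alpha\notin D^{>i}$. These define a test field $K'=\uprod k'_\alpha$ and a point $t\in\PP^1(K')$. The fibre $\Z'_t$ is a closed substack of $\Z_{K'}$ of smaller dimension. By induction, $Q^j(\Z'_t,\G_t)=0$ for $j\le i$. Since $\G$ is flat over $\PP^1$, base change identifies $Q(\Z'_t,\G_t)$ with the cone of
$$Lt^*C\longrightarrow\uprod Lt_\alpha^*C_\alpha .$$
The source lies in $D^{>i}$, so the target does too. The complexes $Lt_\alpha^*C_\alpha$ are uniformly bounded below, so this contradicts the choice of the $t_\alpha$.
\end{proof}

\subsection{Finite generation}
Let $\X_R$ be a model over a finitely generated ring, and take $k_0=\Frac R$. Assume that $\X$ is cohomologically proper over $\C$.

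\begin{lem}\label{onesheaf}
Assume $(\mathrm S_n)$, and let $\F$ be a coherent sheaf on $\X_R$. After shrinking $R$, the modules $H^j(\X_R,\F)$ are free of finite rank for $j\le n$.
\end{lem}
\begin{proof}
After shrinking, there is a map $\bigoplus_{j\le n}R^{h_j}[-j]\to\RG(\X_R,\F)$ that is an isomorphism on $H^{\le n}\otimes k_0$. Let $C$ be its cone, and let $\Sigma$ be the set of points $s$ with $C\otimes^L\kappa(s)\notin D^{>n}$. Suppose that $\Sigma$ is dense, and form a test field from it. Since $\spe$ is bijective in degrees $\le n$, we get $C\otimes^L\kappa(s)\in D^{>n}$ for almost all $s\in\Sigma$, which is absurd. So $\Sigma$ becomes empty after shrinking. Apply Lemma \ref{elementary}(a).
\end{proof}

It remains to make the shrinking independent of $\F$.

\begin{prop}\label{uniform}
Assume $(\mathrm S_i)$ for all $i$. For each $n$, after shrinking $R$, every coherent sheaf on $\X_R$ has finitely generated cohomology in degrees $\le n$.
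\end{prop}
\begin{proof}
Let $T^i$ be $H^i$ modulo finitely generated $R$-modules. The vanishing of $T^i$ on all coherent sheaves survives further shrinking, because coherent sheaves extend from open substacks. By induction on $n$ we may assume $T^{<n}=0$. We show by Noetherian induction on closed substacks $\Z\subset\X_{k_0}$ that, after shrinking, $T^n$ kills all coherent sheaves on the closure $\Z_R$. We may assume that $\Z$ is integral.

Take $\U\to S$ and $g$ from Lemma \ref{covers}. Choose a smooth projective compactification $\overline S$ of $S$, and let $\Z'\subset\Z\times\overline S$ be the closure of the graph of $\U\to S$. Write $\beta$ and $\pi$ for its projections, and extend $g_*\OO|_\U$ to a coherent sheaf $\G$ on $\Z'$. Apply flattening \cite[Th\'eor\`eme 5.2.2]{RG} on an atlas of $\Z'$, and then resolve $\overline S$. After shrinking $S$ and passing to strict transforms, we may thus assume that $\G$ is flat over $\overline S$.

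Spread out all of this. After shrinking $R$ we have the following.
\begin{itemize}
\item $\U_R$ is a gerbe over $S_R$, and $\G$ is large at every geometric point of $\U_R$. This holds because the description of the fibres in Lemma \ref{covers}(a) spreads out.
\item $T^n$ kills all sheaves supported on $\Z_R\setminus\U_R$, by the Noetherian induction.
\item $\overline S_R\subset\PP^N_R$ is smooth and projective over $R$, and $\G$ is flat over it. Let $e$ be the Krull dimension of $\overline S_R$.
\item $R\pi_*\G$ has coherent cohomology sheaves in degrees $\le n+e$. This follows from Lemma \ref{elementary}(b) and Lemma \ref{onesheaf}, applied to the finitely many cohomology sheaves of $R\beta_*(\G\otimes\pi^*\OO(-j))$ for $0\le j\le N$.
\end{itemize}
From now on $R$ is fixed. A coherent sheaf $\mathcal M$ on $\overline S_R$ has Tor-dimension at most $e$. By flatness and the projection formula,
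$$R\pi_*(\G\otimes\pi^*\mathcal M)\simeq R\pi_*\G\otimes^L\mathcal M,$$
and this has coherent cohomology in degrees $\le n$. So $T^n$ kills $\G\otimes\pi^*\mathcal M$. By \eqref{leray} it also kills $\beta_*(\G\otimes\pi^*\mathcal M)$.

We finish with a second Noetherian induction, on integral closed substacks $\W\subset\Z_R$. We may assume that $\W$ meets $\U_R$. Then $\W\cap\U_R$ is the preimage of an integral closed subscheme $V\subset S_R$. Let $\mathcal M$ be the structure sheaf of the closure of $V$. The subsheaf of $\beta_*(\G\otimes\pi^*\mathcal M)$ annihilated by the ideal of $\W$ is a large sheaf on $\W$. It is killed by $T^n$, since $T^n$ preserves injections. By Lemma \ref{devissage}, $T^n$ kills all coherent sheaves on $\W$.
\end{proof}

\section{Degeneration and spreadability}\label{secMain}
\subsection{The equivalence}
\begin{thm}\label{main}
Let $\X$ be an Artin $1$-stack of finite type over $\C$ with separated diagonal and affine stabilizers. The following are equivalent.
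\begin{enumerate}
\item $\X$ is degreewise spreadable.
\item $\X$ is cohomologically proper over $\C$. Moreover, for every coherent $\F$ and every $n$, and for a model of $(\X,\F)$ over a finitely generated ring $R$, the points $s\in\Spec R$ of positive characteristic with $\dim H^i(\X_s,\F_s)<\infty$ for all $i\le n$ are Zariski dense.
\item The logarithmic Hodge-to-de Rham spectral sequence degenerates at $E_1$ for every snc pair proper and representable over $\X$.
\item The Hodge theorem holds for every smooth stack proper and representable over $\X$.
\item $\X$ is cohomologically proper over $\C$, and $H^n_\Hdg(\Y,\D)=0$ for every orbit model $(\Y,\D)$ over $\X$ and every $n>0$.
\end{enumerate}
\end{thm}

Condition (2) does not depend on the model, since images and preimages of dense sets are dense under dominant morphisms of integral schemes of finite type over $\mathbb Z$.

\begin{proof}
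$(1)\Rightarrow(2)$. Take a model of $(\X,\F)$ whose cohomology is finitely generated in degrees $\le n+1$. Flat base change gives finiteness over $\C$. The generic points of the fibres of $\Spec R\to\Spec\mathbb Z$ over primes are dense, and their local rings are discrete valuation rings. At these points the cohomology is finite-dimensional in degrees $\le n$.

$(1)\Rightarrow(4)$. Spread out $g\colon\Y\to\X$. The complexes $Rg_*\Omega^a$ have coherent cohomology sheaves in non-negative degrees. So (1) gives the hypothesis of Theorem \ref{direct}.

$(4)\Rightarrow(3)$. This is Lemma \ref{residue}.

$(3)\Rightarrow(5)$. De Rham cohomology is finite-dimensional in each degree. By degeneration, so is $H^i(\Y,\OO)$ for every smooth $\Y$ proper and representable over $\X$. Proposition \ref{finite} shows that $\X$ is cohomologically proper. For an orbit model, $H^n_\Hdg=\gr H^n_\dR=0$ when $n>0$.

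$(2)\Rightarrow(1)$ and $(5)\Rightarrow(1)$. Fix a model $\X_R$ and put $k_0=\Frac R$. Starting from $(\mathrm S_{-1})$, Proposition \ref{step} proves $(\mathrm S_i)$ for all $i$. Its hypothesis on orbit models is part of (5), and under (2) it is supplied at each stage by Proposition \ref{fromp}. Now Proposition \ref{uniform} gives (1).
\end{proof}

\begin{rem}\label{KPimplies}
A stack with a cohomologically proper model over an admissible ring $R$ satisfies these conditions. This includes the stacks of Theorem \ref{main} that are cohomologically properly spreadable in the sense of \cite{KP}. Indeed, the model stays cohomologically proper over any finitely generated $R$-algebra: extend a coherent sheaf to $\X_R\times\PP^N$ and apply Lemma \ref{elementary}(b). Condition (2) then follows as in the first step of the proof above.
\end{rem}

\begin{rem}
The proof keeps track of degrees. Suppose that $\X$ is cohomologically proper over $\C$, and that some module $H^n(\X_R,\F)$ remains infinitely generated after every shrinking of $R$. By Proposition \ref{step} and Lemma \ref{onesheaf}, some orbit model has $H^i_\Hdg\ne0$ with $0<i\le n$. So an arithmetic failure in degree $n$ is witnessed by a nonzero differential over $\C$ with source in total degree at most $n$.
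\end{rem}

\subsection{Examples}
\begin{cor}\label{pointwise}
Let $\X$ be as in Theorem \ref{main} and cohomologically proper over $\C$. Then $\X$ satisfies the conditions of the theorem if and only if the reduced closure of each of its $\C$-points does.
\end{cor}
\begin{proof}
Condition (3) passes to closed substacks. Conversely, an orbit model factors through the reduced closure of the image of its open point, so (5) can be checked on these closures.
\end{proof}

\begin{ex}
Let $\X$ have affine diagonal and a proper good moduli space. It is cohomologically proper by \cite[Theorem 4.16]{Alp}. The closure of a $\C$-point lies in a fibre of the good moduli space map. By \cite[Theorem 4.12]{AHR}, this fibre has the form $[\Spec A/\mathrm{GL}_N]$ with $A^{\mathrm{GL}_N}=\C$. It has a cohomologically proper model by \cite[Proposition 3.1.2]{KP}. By Remark \ref{KPimplies} and Corollary \ref{pointwise}, $\X$ is degreewise spreadable. For stacks with affine diagonal, this answers the degreewise form of the question on good moduli spaces in \cite[Section 3.3]{KP}.
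\end{ex}

\begin{ex}
For $\X=B\mathbb G_a$, the stack $[\PP^1/\mathbb G_a]$ with the divisor $\infty$ is an orbit model, and $H^1(\OO)=\C$. So (5) fails in degree $1$. Modulo $p$, the group $H^1(\OO)$ is spanned by the additive polynomials $x^{p^r}$, and $x^{p^r}$ dies in $\OO(p^r\infty)$. Frobenius is not surjective, since $x$ is not in its image. This is exactly the failure of Step 2 in the proof of Proposition \ref{key}.
\end{ex}

\end{document}
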